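\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\crv}{\operatorname{cr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ub}{\overline{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Closed geodesics of prescribed index and length]
{Closed geodesics of prescribed index and length on connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider an arbitrary Riemannian or Finsler metric on a non-trivial
connected sum of dimension $n\ge3$ with infinite fundamental group, whose
summands are not both homotopy equivalent to $\R P^n$. We show that in
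every free homotopy class one can prescribe both the index and the length
of a closed geodesic up to a uniformly bounded error, as soon as the length
exceeds a linear function of the index. It follows that every free homotopy
class contains superlinearly many geometrically distinct closed geodesics.
This settles the case left open by Rademacher and Taimanov. Their lower
bound $t/\log t$ for the number of geometrically distinct closed geodesics
of length $\le t$ is raised to $t^3/\log t$, under an assumption weaker than
a positive first Betti number, and to $t^{b+2}$ if the first Betti number
$b$ is at least two.
\end{abstract}
\maketitle

\section{Introduction}
Let $M=M_1\#M_2$ be a connected sum of two closed manifolds of dimension
$n\ge3$, neither of which is a homotopy sphere. For a smooth Riemannian or
Finsler metric on $M$, not necessarily reversible, we look for lower bounds
for the number $N(t)$ of geometrically distinct closed geodesics of length
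$\le t$. No non-degeneracy assumption is made.

Bangert and Hingston~\cite{BH} proved that $N(t)$ grows at least like
$t/\log t$ on manifolds with fundamental group $\Z$. If the first Betti
number $b=b_1(M)$ is at least two, minimizing in homology classes gives the
bound $t^b$. Rademacher and Taimanov~\cite[Thm.~1]{RT} obtained the bound
$t/\log t$ for a connected sum if $b_1(M_1)\ge1$ or if neither summand is
simply-connected. In the second case they proved exponential growth, unless
both fundamental groups have order two. If $M_2$ is simply-connected and
$\pi_1(M_1)$ is infinite with $b_1(M_1)=0$, they left open whether $N(t)$ is
unbounded.

The free loop space of a connected sum tends to have large homology, see
Lambrechts~\cite{La} and Paternain and Petean~\cite{PP}. In \cite{PP} this
is used to prove exponential growth for bumpy metrics, if $M_2$ is
simply-connected and $\pi_1(M_1)$ has a subgroup of finite index $\ge3$. For
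arbitrary metrics the theorem of Gromoll and Meyer~\cite{GM}, cf.\
also~\cite{Mc}, derives infinitely many closed geodesics from unbounded
Betti numbers, but it contains no estimate for $N(t)$. More recently
Shelukhin and Zhang~\cite{SZ} found criteria for infinitely many closed
geodesics of an arbitrary metric when there are infinitely many free
homotopy classes. Fernandes and Pering~\cite{FP} obtained the bound
$t/\log t$ from a loop homology class which is non-nilpotent for the
Chas--Sullivan product and lies over a non-torsion class in $H_1(M;\Z)$.
The present state of the existence problem is described by Duan and
Xie~\cite{DX}.

We work under the following assumption:
\begin{itemize}
\item[$(*)$] $M=M_1\#M_2$ has dimension $n\ge3$ and infinite fundamental
group. Neither $M_1$ nor $M_2$ is a homotopy sphere, and they are not both
homotopy equivalent to $\R P^n$.
\end{itemize}
In Section~\ref{sec:chains} we find chains of connected summands in the
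universal covering of $M$. In Section~\ref{sec:words} we compare the
critical values of homology classes built from these summands. This leads in
Section~\ref{sec:count} to the proof of

\begin{theorem}\label{thm:count}
Let $M$ satisfy $(*)$. For every Riemannian or Finsler metric on $M$ the
following holds:
\begin{itemize}
\item[(a)] $\lim_{t\to\infty}N(t)/t=\infty$ and
$\limsup_{t\to\infty}N(t)/t^2>0$.
\item[(b)] If $\pi_1(M)$ has an element whose positive powers are pairwise
non-conjugate, for example if $b_1(M)\ge1$, then
$$\liminf_{t\to\infty}N(t)\log(t)/t^3>0.$$
\item[(c)] If $b=b_1(M)\ge2$, then $\liminf_{t\to\infty}N(t)/t^{b+2}>0$.
\end{itemize}
The same estimates are valid for the number of non-contractible closed
geodesics.
\end{theorem}

Sums of two homotopy projective spaces and sums with finite fundamental
group are treated in \cite[Thm.~1(a) and Sec.~5]{RT}. Hence Part (a)
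completes the existence theory: {\sl every Finsler metric on a connected sum
of two closed manifolds of dimension $\ge3$, neither of them a homotopy
sphere, has infinitely many geometrically distinct closed geodesics.}

Theorem~\ref{thm:count} follows from a more precise statement, proved in
Section~\ref{sec:prescribed}. For a free homotopy class $\alpha$ let
$\ell(\alpha)\ge0$ be the minimal length of a loop in $\alpha$. We write
$L(c)$ and $\ind(c)$ for the length and the Morse index of a closed geodesic
$c$, which may be an iterate.

\begin{theorem}\label{thm:prescribed}
Let $M$ satisfy $(*)$. For every Riemannian or Finsler metric on $M$ there is
a constant $C>0$ with the following property. Let $\alpha$ be any free
homotopy class, $q\ge0$ an integer and $\ell\ge\ell(\alpha)+C(q+1)$ a real
number. Then $\alpha$ contains a closed geodesic $c$ with
$$q\le\ind(c)\le q+7n,\qquad \ell\le L(c)\le\ell+C.$$
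\end{theorem}

The threshold for $\ell$ is optimal up to a constant factor, and the
statement is false for $\R P^n\#\R P^n$, see Remark~\ref{rem:sharp}. The
proof shows that the critical values of homology classes of one fixed degree
fill a half-line with uniformly bounded gaps. Spheres of dimension $\ge3$
behave in the opposite way: by the resonance theorem of Hingston and
Rademacher~\cite{HR} the degree of a class determines its critical value up
to a bounded error.

Let $N_\alpha(t)$ be the number of geometrically distinct closed geodesics of
length $\le t$ in the class $\alpha$. Then Theorem~\ref{thm:prescribed} also
implies

\begin{theorem}\label{thm:class}
Let $M$ satisfy $(*)$. For every Riemannian or Finsler metric and every free
homotopy class $\alpha$, including the trivial one,
$\lim_{t\to\infty}N_\alpha(t)/t=\infty$. If the classes $\alpha^m$, $m\ge1$,
are pairwise distinct, then $\liminf_{t\to\infty}N_\alpha(t)/t^2>0$.
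\end{theorem}

We do not prove exponential growth for arbitrary metrics when $M_2$ is
simply-connected. This question remains open, see Section~\ref{sec:remark}.

\section{Chains of summands in the universal covering}\label{sec:chains}
Let $X$ be the universal covering of $M$ and $G\cong\pi_1(M)$ its group of
deck transformations. Free homotopy classes are identified with conjugacy
classes of $G$. The distance $d$ on $X$ is symmetric up to a bounded factor,
and $\ell(\alpha)=\min_x d(x,hx)$ for $h\in\alpha$.

\begin{definition}
A \emph{summand} of $X$ is a connected $n$-dimensional submanifold
$K\subset X$, closed as a subset but possibly non-compact, with
$\partial K\cong S^{n-1}$, together with an integer $2\le k\le n-1$, a field
$\F$ and classes
$$\sigma\in\pi_k(K),\qquad\omega\in H^k(X,X\setminus K;\F),\qquad
\omega(\sigma)=1.$$
We let $\Ub$ be the union of $K$ with a closed outer collar of $\partial K$,
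denote its interior by $U$, and fix a point $o\in U\setminus K$. The
translates by $g\in G$ are written $K_g,U_g,\sigma_g,\omega_g$.
\end{definition}

By van Kampen's theorem $K$ and $X\setminus K$ are simply-connected, so base
points of homotopy groups can be ignored.

\begin{proposition}\label{pro:chain}
If $M$ satisfies $(*)$, there are a summand of $X$ and a constant
$\kappa\ge1$ with the following property. For every conjugacy class $\alpha$
there are $h\in\alpha$ and a sequence $p_0,p_1,\ldots$ in $G$ such that
\begin{itemize}
\item[(C1)] $|i-j|/\kappa-\kappa\le d(p_io,p_jo)\le\kappa|i-j|$ for all $i,j$;
\item[(C2)] $d(p_0o,hp_0o)\le\ell(\alpha)+\kappa$;
\item[(C3)] the sets $\Ub_g$ for different elements $g$ of
$\Gamma:=\{h^mp_i\,;\,m\in\Z,\ i\ge0\}$ are disjoint;
\item[(C4)] $p_j\ne h^mp_i$ whenever $j>i$ and $m\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ be a closed simply-connected $n$-manifold which is not a homotopy
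sphere. Its first non-zero reduced homology group lies in a degree
$2\le k\le n-2$ and consists of spherical classes by the Hurewicz theorem.
Hence any copy in $X$ of $Z$ minus an open ball is a summand, with $\F=\Z_p$
for a suitable prime $p$. Up to interchanging $M_1$ and $M_2$ there are three
cases.

\smallskip
\emph{Case I: $M_2$ is simply-connected.} Let $\Ub\supset K$ be a lift of the
punctured manifold $M_2\subset M$ with a collar. All translates of $\Ub$ are
disjoint, which gives (C3). We choose $h\in\alpha$ such that $d(x,hx)$ attains
its minimum in a fixed compact fundamental domain. Then (C2) holds with
$p_0=1$.

Let $\dist$ be a left-invariant word metric on $G$. There are non-empty sets
$S\subset G$ with $h^{-1}S\subset S$ for which $r=\dist(1,S)$ is arbitrarily
large. Indeed, take $S=\{h^{-m};\,m\ge m_0\}$ if $h$ has infinite order, and a
distant coset $\langle h\rangle g$ otherwise. Let $1=p_0,\ldots,p_r$ be a
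shortest path from $1$ to $S$ in the Cayley graph. For $j>i$ and $m\ge0$ we
have
$$\dist(h^mp_i,S)=\dist(p_i,h^{-m}S)\ge\dist(p_i,S)>\dist(p_j,S).$$
So this path satisfies (C4). As $r\to\infty$, a subsequence of these paths
converges to a geodesic ray satisfying (C4). The orbit map $G\to X$ is a
quasi-isometry, and (C1) follows.

\smallskip
In the other two cases $G=G_1*G_2$ with $G_i\cong\pi_1(M_i)\ne1$. The lifts
of the connecting sphere cut $X$ into \emph{blocks}. The dual graph is the
Bass--Serre tree $T$ of the free product, cf.~\cite{Se}. The group $G$ acts
simply transitively on its edges.

\smallskip
\emph{Case II: $G_1\cong G_2\cong\Z_2$.} The quotient of a homotopy sphere by
a free involution is homotopy equivalent to $\R P^n$. So we may assume that
the universal covering $\widetilde M_2$ is not a homotopy sphere. The tree is
a line of blocks $B_m$, $m\in\Z$, where $B_0$ is $\widetilde M_2$ minus two
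balls. The complement of a larger ball containing both is a summand, with
$\Ub$ in the interior of $B_0$. Let $\tau\in G$ be the translation with
$\tau B_m=B_{m+2}$, and put $p_i=\tau^i$. Every conjugacy class contains an
element $h$ which is either $\tau^{-m}$ with $m\ge0$, or the reflection of $T$
at $B_{-1}$ or at $B_{-2}$. Then (C1), (C3) and (C4) are immediate. For the
two reflections (C2) holds if $\kappa$ is large. For $h=\tau^{-m}$ it holds
because $h$ commutes with the cocompact group $\langle\tau\rangle$.

\smallskip
\emph{Case III: $G_2$ has at least three elements.} Each lifted sphere divides
$X$ into two non-compact half-spaces. Let $\Sigma$ be the sphere between the
blocks with stabilizers $G_1$ and $G_2$, and let $K$ be the half-space bounded
by $\Sigma$ which contains the second block. Choose $a\in G_1\setminus\{1\}$
and different elements $b,b'\in G_2\setminus\{1\}$, and put $s=ba$, $s'=b'a$.
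For a thin collar we have $a\Ub\subset X\setminus K$. Hence $s\Ub$ and
$s'\Ub$ are disjoint subsets of the interior of $K$. The sphere $s\Sigma$
divides $K$ into two non-compact parts, so it is non-zero in
$H_{n-1}(K,\partial K;\Z_2)$. Thus $K$ is a summand with $k=n-1$, $\F=\Z_2$
and $\sigma=[s\Sigma]$. Put $p_i=s^is'$. The sets $p_i\Ub$ are pairwise
disjoint subsets of $K$, and (C1) holds since $s$ translates $T$ along an
axis. It remains to find $h\in\alpha$ which satisfies (C2) and
\begin{equation}\label{eq:wander}
h^mK\cap K=\emptyset\quad\text{whenever } h^m\ne1,
\end{equation}
because \eqref{eq:wander} implies (C3) and (C4).

For the trivial class there is nothing to do. Otherwise let $h_0\in\alpha$,
and let $T_0\subset T$ be its unique fixed vertex or its axis. A shortest loop
in $\alpha$ lifts to a connected $h_0$-invariant curve along which
$d(x,h_0x)=\ell(\alpha)$. The blocks met by this curve form an invariant
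subtree, which contains $T_0$. Choose a point $x$ of the curve in a block $B$
of $T_0$. If $T_0$ is an axis, take $B$ over $M_2$, so that it has at least
three boundary spheres. The stabilizer of a block acts cocompactly on it.
Therefore, within a distance from $x$ that is bounded independently of
$\alpha$, there is a boundary sphere of $B$ which is not an edge of $T_0$. Let
$H$ be the half-space bounded by this sphere which does not contain $B$. As
$G$ acts freely on edges, $H\cap h_0^mH=\emptyset$ whenever $h_0^m\ne1$. Each
of the two half-spaces bounded by $\Sigma$ contains $K$ or $aK$. So $H$
contains a translate $gK$ with $d(x,go)$ uniformly bounded, and
$h=g^{-1}h_0g$ has the required properties.
\end{proof}

The sets $\Ub_g$, $g\in\Gamma$, are disjoint, and their boundaries are
connected and form a locally finite family. Hence the union of any
collection of them is closed and has connected complement. The same is true
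for the sets $K_g$. Let $\delta_g\in\pi_k(U_g)$ be the class of the sphere
$g\,\partial K$ if $k=n-1$, and let $\delta_g=0$ otherwise. For
$g,g'\in\Gamma$ we have
\begin{equation}\label{eq:dual}
\omega_g(\sigma_g)=1,\qquad\omega_g(\sigma_{g'})=0\ \text{ if }g\ne g',\qquad
\omega_g(\delta_{g'})=0.
\end{equation}

\section{Critical values of words in loop space homology}\label{sec:words}
We fix $\alpha$, $h$ and $\Gamma$ as in Proposition~\ref{pro:chain}. Homology
has coefficients in $\F$, and path spaces consist of continuous paths with
the compact-open topology. Let
$$\Lambda=\{\gamma:[0,1]\to X\,;\,\gamma(1)=h\gamma(0)\}/\langle h\rangle.$$
This is a component of the free loop space of $X/\langle h\rangle$, and it
covers the space of loops in $M$ of class $\alpha$. For $g\in\Gamma$ the space
$$P_g=\{\gamma:[0,1]\to X\,;\,\gamma(0)\in U_g,\ \gamma(1)=h\gamma(0)\}$$
is an open subset of $\Lambda$ by (C3). For a homology class $z$ of $\Lambda$
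or of $P_g$, let $\crv(z)$ be the infimum of all $\ell\ge0$ such that $z$
comes from the subspace of curves of length $\le\ell$. By naturality, the cap
product with a cohomology class does not increase $\crv$.

Let $A=H_*(\Omega X)$ be the Pontryagin algebra. Since $X$ is
simply-connected, the homology of the space of paths between any two points
is canonically isomorphic to $A$. These isomorphisms respect concatenation,
and $G$ acts on $A$. We call $v\in\pi_k(X)=\pi_{k-1}(\Omega X)$ a
\emph{letter} and use the same symbol for its Hurewicz image in $A_{k-1}$. A
\emph{word} $v_1\cdots v_r\in A$ is represented by a family of concatenated
loops with parameter space $(S^{k-1})^r$. The inclusion of the paths from $x$
to $hx$ induces maps
$$\iota:A\to H_*(\Lambda),\qquad\iota_g:A\to H_*(P_g),$$
which do not depend on $x\in X$, respectively $x\in U_g$. We put
$$\lambda(a)=\crv(\iota a),\qquad\lambda_g(a)=\crv(\iota_ga),
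\qquad\text{so that}\quad\lambda(a)\le\lambda_g(a).$$

In Case I the letters $\sigma_g$ are the classes used in \cite[Sec.~4]{RT},
and products of such classes underlie the growth results in \cite{La,PP}. Our
aim is to change a word while increasing $\lambda$ by at most a constant,
however long the word is. We begin with the standard minimax principle.

\begin{lemma}\label{lem:minimax}
If $a\in A_j$ and $\lambda(a)>0$, there is a closed geodesic $c$ on $M$ of
class $\alpha$ with $L(c)=\lambda(a)$ and $j-2n<\ind(c)\le j$.
\end{lemma}

\begin{proof}
Let $\ell=\lambda(a)$ and choose $m$ such that $(\ell+1)/\sqrt m$ is less than
the injectivity radius. Let $\Pi\subset M^m$ be the manifold of geodesic
$m$-gons of class $\alpha$ with energy
$E=m\sum d(x_i,x_{i+1})^2<(\ell+1)^2$. We use the following facts, cf.\
\cite[\S16]{Mi}, and \cite{Ra} for Finsler metrics. The function $E$ is $C^1$
and has compact sublevel sets. Its critical points of positive energy are the
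closed geodesics. Near such a point $c$ it is smooth, and its Hessian has
index $\ind(c)$ and a kernel of dimension at most $2n-1$.

Let $\widehat\Pi\subset\Lambda$ be the preimage of $\Pi$, a covering space of
$\Pi$. On $\widehat\Pi$ we have $L^2\le E$. Conversely, for small
$\varepsilon>0$ a compact family of loops of length $\le\ell'<\ell+1$ is
homotopic in $\Lambda$ to a family in $\widehat\Pi$ with
$E\le(\ell'+\varepsilon)^2$. To see this, pass to fine inscribed polygons,
parametrize them proportionally to $L(\gamma|_{[0,t]})+\varepsilon t$, and
replace $m$ arcs of equal parameter length by minimal geodesics. Thus
$\iota a$ comes from $\widehat\Pi\cap\{E\le E_+\}$ for $E_+>\ell^2$, but not
from $\widehat\Pi\cap\{E\le E_-\}$ for $E_-<\ell^2$.

Suppose that the lemma is false. Then at each critical point of level $\ell^2$
the Hessian has more than $j$ negative or fewer than $j$ non-positive
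eigenvalues. This is an open condition. By compactness and Sard's theorem
there are regular values $0<E_-<\ell^2<E_+$ such that it holds at all critical
points in $E^{-1}[E_-,E_+]\subset\Pi$. After a $C^2$-small perturbation near
these points, all critical points in this set are non-degenerate and none has
index $j$. So, up to homotopy, $\{E\le E_+\}$ is obtained from $\{E\le E_-\}$
by attaching cells of dimensions $\ne j$. The same holds in $\widehat\Pi$.
Hence the inclusion of these sublevel sets of $\widehat\Pi$ is surjective on
$H_j$, a contradiction.
\end{proof}

The next lemma leads back from $\Lambda$ to $P_g$, at the price of one letter.
It combines the rotation operator of \cite{CS} with a cap product,
cf.~\cite{Ta}. In Lemmas~\ref{lem:anchor} and~\ref{lem:xi} the signs depend
only on $k$, on the length of the word and on the position $i$.

\begin{lemma}\label{lem:anchor}
For $g\in\Gamma$ there is a linear map
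$\Theta_g:H_j(\Lambda)\to H_{j+1-k}(P_g)$ with $\crv(\Theta_gz)\le\crv(z)$ for
all $z$, such that
$$\Theta_g\,\iota(v_1\cdots v_r)=\sum_{i=1}^r\sum_{u\in\langle h\rangle}
\pm\,\omega_g(uv_i)\;
\iota_g\bigl(u(v_{i+1}\cdots v_r)\cdot uh(v_1\cdots v_{i-1})\bigr).$$
\end{lemma}

\begin{proof}
The set $Q=\{\gamma\in P_g;\,\gamma(0)\in K_g\}$ is closed in $\Lambda$. Let
$\Theta_g$ be the composition
$$H_j(\Lambda)\to H_{j+1}(\Lambda,\Lambda\setminus Q)\cong
H_{j+1}(P_g,P_g\setminus Q)\to H_{j+1-k}(P_g).$$
The first map sends $z$ to the image of $[S^1]\times z$ under the rotation of
loops. The second is excision. The third is the cap product with the
pull-back of $\omega_g$ under $\gamma\mapsto\gamma(0)$. Rotation preserves
length, so the same maps are defined for curves of length $\le\ell$, and they
commute with the inclusions. This proves the inequality.

Divide $[0,1]$ into intervals $I_1,\ldots,I_{r+1}$. Represent the word by
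paths which during $I_i$, $i\le r$, run through a loop $v_i(w_i)$ based at
$go$, where $w_i\in S^{k-1}$. During $I_{r+1}$ they follow a fixed path from
$go$ to $hgo$ which misses all $K_{g'}$, $g'\in\Gamma$. Rotation gives a map
$S^1\times(S^{k-1})^r\to\Lambda$. The preimage of $Q$ is a finite disjoint
union of compact sets $Z_{i,u}\times(S^{k-1})^{r-1}$, where
$Z_{i,u}\subset\operatorname{int}I_i\times S^{k-1}$ is the preimage of
$u^{-1}K_g$ under $v_i$. Near this set the cohomology class is pulled back
from the $k$-manifold $\operatorname{int}I_i\times S^{k-1}$. Its cap product
with the fundamental class is therefore, up to sign, the product of
$[(S^{k-1})^{r-1}]$ with a $0$-cycle near $Z_{i,u}$ of total weight
$\omega_g(uv_i)$. Fix a point $(t,w_i)$ of this $0$-cycle and lift the rotated
loops so that they start in $U_g$. They have a common initial point. Apart
from fixed paths they run through
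$uv_{i+1},\ldots,uv_r,uhv_1,\ldots,uhv_{i-1}$. This gives the formula.
\end{proof}

The following classes are a version of Chen's iterated integrals~\cite{Ch}
with coefficients in $\F$. They serve to bound lengths from below and to
delete letters.

\begin{lemma}\label{lem:xi}
Let $g\in\Gamma$, and let $g_1,\ldots,g_r\in\Gamma\setminus\{g,hg\}$ be
distinct. There is a class $\xi=\xi(g_1,\ldots,g_r)\in H^{r(k-1)}(P_g)$ such
that
\begin{itemize}
\item[(a)] $\xi$ vanishes on the subspace of paths which do not meet the sets
$K_{g_1},\ldots,K_{g_r}$ in this order;
\item[(b)] $\langle\xi,\iota_g(v_1\cdots v_r)\rangle
=\pm\,\omega_{g_1}(v_1)\cdots\omega_{g_r}(v_r)$;
\item[(c)] $\xi(g_1)\cap\iota_g(v_1\cdots v_s)=
\sum_i\pm\,\omega_{g_1}(v_i)\,\iota_g(v_1\cdots v_{i-1}v_{i+1}\cdots v_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta=\{0\le t_1\le\dots\le t_r\le1\}$ and
$O=X^r\setminus(K_{g_1}\times\dots\times K_{g_r})$. By (C3), evaluation at the
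times $t_1,\ldots,t_r$ is a map of pairs
$P_g\times(\Delta,\partial\Delta)\to(X^r,O)$. Pull back
$\omega_{g_1}\times\dots\times\omega_{g_r}\in H^{rk}(X^r,O)$ and let $\xi$ be
the slant product with $[\Delta,\partial\Delta]$. For the paths in (a) the
whole simplex is mapped to $O$, which proves (a).

For (b) represent the word as in the previous proof. The endpoints of the
intervals $I_i$ cut $\Delta$ into products of simplices, whose boundaries are
also mapped to $O$. Suppose that on one of these pieces none of the times runs
through $I_i$, for some $i\le r$. Then the evaluation map does not depend on
$w_i$, and the piece contributes zero. The only other piece is
$I_1\times\dots\times I_r$, and it contributes the stated product.

For (c) note that the pull-back of $\xi(g_1)$ to $(S^{k-1})^s$ is determined
by its values on the $s$ factors. By (b) these are $\pm\omega_{g_1}(v_i)$.
\end{proof}

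The main step is the insertion of a letter at bounded cost. We obtain it by
moving one summand around spheres contained in two others. For letters $y,v$
we write $[y,v]=yv-(-1)^{k-1}vy\in A$.

\begin{proposition}\label{pro:insert}
For every $\rho>0$ there is a constant $C_\rho$, independent of $\alpha$, with
the following property. Let $f,f',f''\in\Gamma$ be distinct, with
$d(fo,f'o)\le\rho$ and $d(fo,f''o)\le\rho$. Then there is a letter
$$y=\sigma_{f'}-\sigma_{f''}+m\,\delta_f,\qquad m\in\Z,$$
such that
$$\lambda_g\bigl(a\,[y,\sigma_f]\,a'\bigr)\le
\lambda_g(a\,\sigma_f\,a')+C_\rho.$$
Here $g$ is any element of $\Gamma$ with $g,hg\notin\{f,f',f''\}$, and $a,a'$
are any homogeneous elements of the unital subalgebra generated by the letters
$\sigma_{g'},\delta_{g'}$ with $g'\in\Gamma\setminus\{f,f',f''\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of diffeomorphisms.} Join $\Ub_f$ to $\Ub_{f'}$ and to
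$\Ub_{f''}$ by two disjoint embedded arcs whose interiors miss all $\Ub_{g'}$,
$g'\in\Gamma$. Let $W$ be a thin closed regular neighbourhood of the three
sets and the two arcs, disjoint from all other $\Ub_{g'}$. Its boundary is
connected, and hence so is $X\setminus W$.

Replace $K_f$ by a closed $n$-ball. This turns $X$ into a manifold $X'$, the
interior of $W$ into an open subset $W'$, and $\Ub_f$ into a closed ball
$B\subset W'$ with $fo$ in its interior. The pull-backs of $TX'$ under
$\sigma_{f'}$ and $\sigma_{f''}$ are isomorphic, by a deck transformation. They
are also isomorphic as oriented bundles, because a bundle of rank $n>k$ over
$S^k$ splits off a trivial line. So the pull-back under
$\sigma_{f'}-\sigma_{f''}\in\pi_k(W')$ is trivial, and this class lifts to the
frame bundle of $W'$. Taking the $1$-jet at $fo$ is a weak homotopy
equivalence from the space of embeddings $B\to W'$ to the frame bundle. Hence
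there is a smooth family of embeddings
$$\eta_{v,s}:B\to W',\qquad(v,s)\in I^{k-1}\times I,\quad I=[0,1],$$
equal to the inclusion near the boundary of the cube, such that the map
$(v,s)\mapsto\eta_{v,s}(fo)$ represents $\sigma_{f'}-\sigma_{f''}$.

By isotopy extension with parameters, $\eta_{v,s}$ extends to a smooth family
of diffeomorphisms $\psi_{v,s}$ of $X'$. They are supported in a compact subset
of $W'$ and equal the identity for $s=0$ and for $v$ near $\partial I^{k-1}$.
Since $\psi_{v,1}$ is the identity on $B$, it defines a diffeomorphism
$\phi_v$ of $X$ which is the identity on $\Ub_f$ and outside $W$. The parameter
$v$ can be taken in the sphere $S^{k-1}=I^{k-1}/\partial I^{k-1}$, or in the
torus $T^{k-1}$, which maps to this sphere with degree one.

\smallskip
\emph{Step 2: the action on homology.} The maps $\phi_v$ fix $U_g$ and
$U_{hg}$ pointwise. So $\Phi(v,\gamma)=\phi_v\circ\gamma$ defines a map
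$S^{k-1}\times P_g\to P_g$. Put
$$Dz=\Phi_*([S^{k-1}]\times z),\qquad z\in H_*(P_g).$$
Choose a path $\beta$ in $X\setminus K_f$ from a point $x\notin W$ to $fo$.
Let $y\in\pi_k(X\setminus K_f)$ be the class of the family of loops
$y(v)=(\phi_v\beta)\beta^{-1}$. The map $(v,s,t)\mapsto\psi_{v,s}(\beta(t))$
shows that $y$ equals $\sigma_{f'}-\sigma_{f''}$ in $\pi_k(X')$. Up to
homotopy, $X'$ arises from the simply-connected space $X\setminus K_f$ by
attaching one $n$-cell along the boundary sphere. As $k\le n-1$, the kernel of
$\pi_k(X\setminus K_f)\to\pi_k(X')$ is zero or generated by this sphere. Thus
$y$ has the stated form.

Represent $a$ by a cycle of paths in $X\setminus W$ from $go$ to $x$, and $a'$
by a cycle of paths in $X\setminus W$ from $x$ to $hgo$. Represent $\sigma_f$
by the loops $\beta\,\sigma_f(w)\,\beta^{-1}$, $w\in S^{k-1}$, where the
$\sigma_f(w)$ are loops in $U_f$ based at $fo$. Then $\phi_v$ changes only this
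middle factor. Up to homotopy it turns it into
$$(v,w)\mapsto y(v)\,\bigl(\beta\,\sigma_f(w)\,\beta^{-1}\bigr)\,y(v)^{-1}.$$
The diagonal map sends $[S^{k-1}]$ to $[S^{k-1}]\times1+1\times[S^{k-1}]$, and
inversion of loops sends $y$ to $-y$. So this family represents
$[y,\sigma_f]$, and
\begin{equation}\label{eq:D}
D\,\iota_g(a\,\sigma_f\,a')=\pm\,\iota_g\bigl(a\,[y,\sigma_f]\,a'\bigr).
\end{equation}

\smallskip
\emph{Step 3: the length estimate.} Write $v=(u,s)\in T^{k-2}\times S^1$, so
that $\phi_{(u,0)}$ is the identity. Let $C'$ be the maximal length of the
loops $s\mapsto\phi_{(u,s)}(x')$, for $u\in T^{k-2}$ and $x'\in X$. It is
finite because the support is compact. We claim that
\begin{equation}\label{eq:cheap}
\crv(Dz)\le\crv(z)+C'\qquad\text{for all }z\in H_*(P_g).
\end{equation}
View the round sphere $S^2$ as $[0,1]\times S^1$, with the two boundary
circles collapsed to the poles. For $\gamma\in P_g$ the formula
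$F_{u,\gamma}(t,s)=\phi_{(u,s)}(\gamma(t))$ defines a map $S^2\to X$, depending
continuously on $(u,\gamma)$. We have
$\Phi(u,s,\gamma)=F_{u,\gamma}\circ\mu_s$, where $\mu_s(t)=(t,s)$ is a
meridian.

For $s\in[0,1]$ let $\nu_s$ be the path which follows $\mu_0$ up to $(s,0)$,
runs once around the parallel $\{s\}\times S^1$, and then continues along
$\mu_0$. We parametrize it proportionally to arc length, so that
$\nu_0=\nu_1=\mu_0$. The space of paths between the poles has fundamental
group $\pi_2(S^2)\cong\Z$. Both loops $s\mapsto\mu_s$ and $s\mapsto\nu_s$
sweep out $S^2$ with degree $\pm1$, so they are homotopic up to orientation.
Hence, up to reversing $s$, the map $\Phi:T^{k-1}\times P_g\to P_g$ is
homotopic to $(u,s,\gamma)\mapsto F_{u,\gamma}\circ\nu_s$. This path is
$\gamma$ with a single loop of length $\le C'$ inserted. This proves
\eqref{eq:cheap}.

\smallskip
\emph{Step 4: uniformity.} The arcs in Step 1 can be obtained from shortest
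paths by detours along spheres $\partial U_{g'}$. Thus the part of $W$ outside
$U_f\cup U_{f'}\cup U_{f''}$ can be kept in a ball around $fo$ whose radius
depends only on $\rho$. Only finitely many of the spheres $\partial U_{g'}$,
$g'\in G$, meet this ball. For all other $g'\in\Gamma\setminus\{f\}$ the set
$\Ub_{g'}$ misses the ball. So the choice of $\phi_v$ depends only on
$f,f',f''$ and on which of these finitely many $g'$ belong to $\Gamma$. Up to
the isometric action of $G$ there are only finitely many such configurations.
We fix a family $\phi_v$ for each of them and let $C_\rho$ be the largest of
the constants $C'$. Now \eqref{eq:D} and \eqref{eq:cheap} give the assertion.
\end{proof}

\begin{remark}
On a closed manifold the action of a family of self-equivalences on loop
homology can be expressed by a loop bracket, see Naito~\cite{Na}, building on
F\'elix and Thomas~\cite{FT}. Step 3 is a version of this fact with control of
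the length. The idea of deforming only one short piece of a long curve at a
time goes back to Bangert~\cite{Ba}.
\end{remark}

\section{Closed geodesics of prescribed index and length}
\label{sec:prescribed}
We construct a sequence of classes of one degree. In each step the first and
the last letter are deleted and two letters are inserted. Each step raises
$\lambda$ by at most a constant, while the inserted letters force the curves
to make long detours. This gives the {\bf Proof of
Theorem~\ref{thm:prescribed}}:

\begin{proof}
We enlarge $\kappa$ so that $\sigma$ is represented by loops at $o$ of length
$\le\kappa$, and so that $d(o,x),d(x,o)\le\kappa$ for $x\in\partial U$. For
different $g,g'\in\Gamma$, a path $\gamma$ from $U_g$ to $U_{g'}$ crosses
$\partial U_g$ and then $\partial U_{g'}$. Hence
\begin{equation}\label{eq:cross}
L(\gamma)\ge d(go,g'o)-2\kappa.
\end{equation}
Fix an integer $R\ge8\kappa^2$ and put $\rho=(3R+2)\kappa$. These constants do
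not depend on $\alpha$. We abbreviate $o_i=p_io$ and $x_i=\sigma_{p_i}$.

Let $J\ge1$ and $e\ge e_0:=7J+3R+3$ be integers, to be chosen later, and put
$$\ell_e=d(o_0,o_e)+d(o_e,ho_0).$$
For $1\le\nu\le2J$ let
$$f_\nu=p_{J+3\nu},\qquad f'_\nu=p_{J+3\nu+3R+1},\qquad
f''_\nu=p_{J+3\nu+3R+2}.$$
These $6J$ indices are distinct and lie strictly between $J$ and $e$. Let
$y_\nu$ be the letter which Proposition~\ref{pro:insert} assigns to
$(f_\nu,f'_\nu,f''_\nu)$. For $0\le i\le J$ define
\begin{align*}
w_i&=[y_1,\sigma_{f_1}]\cdots[y_{2i},\sigma_{f_{2i}}]\;
\sigma_{f_{2i+1}}\cdots\sigma_{f_{2J}},\\
b_i&=(x_{i+1}\cdots x_J)\;w_i\;(x_e\cdots x_{e+J-i}),\\
a_i&=x_i\,b_i\,x_{e+J+1-i}.
\end{align*}
Empty products equal $1$. All $a_i$ have degree $(4J+3)(k-1)$.

\smallskip
\emph{Step 1: deleting two letters.} We claim that
\begin{equation}\label{eq:delete}
\lambda_{p_i}(b_i)\le\lambda(a_i),\qquad0\le i\le J.
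\end{equation}
Let $j=e+J+1-i$. By (C4) we have $p_j\notin\{p_i,hp_i\}$, so the class
$\xi(p_j)\in H^{k-1}(P_{p_i})$ is defined. It suffices to show that
$$\xi(p_j)\cap\Theta_{p_i}\iota(a_i)=\pm\,\iota_{p_i}(b_i).$$
Expand $a_i$ into words. Each of them starts with $x_i$ and ends with $x_j$,
and its other letters are $x_l$ or $\delta_{p_l}$ with $i<l<j$. We apply
Lemma~\ref{lem:anchor} and \eqref{eq:dual}. The first letter contributes only
for $u=1$, and these contributions add up to $\pm\iota_{p_i}(b_ix_j)$. By
Lemma~\ref{lem:xi}(c) the cap product turns this into $\pm\iota_{p_i}(b_i)$.

Any other contribution comes from a letter $x_l$ with $l>i$ and from $u=h^m$
with $p_l=h^{-m}p_i$. By (C4) every such exponent $m$ is positive. In
particular $h$ has infinite order. The letters of the resulting word are of
the form $\sigma_g$ or $\delta_g$, where $g=h^{m'}p_{l'}$ with
$m'\in\{m,m+1\}$ and $l'\le j$. Here $g\ne p_j$: for $l'<j$ this is (C4), and
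for $l'=j$ it holds because $h^{m'}\ne1$. So the cap product with $\xi(p_j)$
annihilates this contribution, and \eqref{eq:delete} follows.

\smallskip
\emph{Step 2: inserting two letters.} For $i<J$ the class $a_{i+1}$ arises
from $b_i$ by replacing $\sigma_{f_\nu}$ with $[y_\nu,\sigma_{f_\nu}]$ for
$\nu=2i+1$ and $\nu=2i+2$. By (C4) the elements $f_\nu,f'_\nu,f''_\nu$ differ
from $p_i$ and $hp_i$. We apply Proposition~\ref{pro:insert} twice and then
use \eqref{eq:delete}:
\begin{equation}\label{eq:step}
\lambda(a_{i+1})\le\lambda_{p_i}(a_{i+1})\le\lambda_{p_i}(b_i)+2C_\rho
\le\lambda(a_i)+2C_\rho.
\end{equation}

\smallskip
\emph{Step 3: the first and the last class.} The class $a_0$ is a single word.
Represent it by paths from $o_0$ to $ho_0$ which run through the loops of its
$4J+3$ letters and join their base points by minimal geodesics. By (C1), the
joining segments have total length at most $7J\kappa$ up to $o_{7J}$, at most
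$7J\kappa+d(o_0,o_e)$ from there to $o_e$, and at most
$2(J+1)\kappa+d(o_e,ho_0)$ from there to $ho_0$. The loops add at most
$(4J+3)\kappa$. Hence
\begin{equation}\label{eq:upper}
\lambda(a_0)\le\ell_e+25\kappa J.
\end{equation}

By Lemma~\ref{lem:xi}(b) and \eqref{eq:dual}, the class
$\xi(f'_1,f_1,\ldots,f'_{2J},f_{2J},p_e)$ takes the value $\pm1$ on
$\iota_{p_J}(b_J)=\iota_{p_J}(w_Jx_e)$. By Lemma~\ref{lem:xi}(a), every cycle
representing this homology class contains a path which visits
$K_{f'_1},K_{f_1},\ldots,K_{f'_{2J}},K_{f_{2J}},K_{p_e}$ in this order. This
path ends in $U_{hp_J}$. Since $f_{2J}=p_{7J}$, it follows from
\eqref{eq:cross} and (C1) that its length is at least
$$2J\Bigl(\frac{3R}{\kappa}-3\kappa\Bigr)+d(o_{7J},o_e)+d(o_e,ho_J)-4\kappa
\ \ge\ \ell_e+J\Bigl(\frac{6R}{\kappa}-18\kappa\Bigr).$$
With \eqref{eq:delete} and $R\ge8\kappa^2$ we obtain
\begin{equation}\label{eq:lower}
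\lambda(a_J)\ge\ell_e+30\kappa J.
\end{equation}

\smallskip
\emph{Step 4: the choice of $J$ and $e$.} Given $q$, let $J\ge1$ be minimal
with $(4J+3)(k-1)\ge q+2n$. Then $(4J+3)(k-1)\le q+7n$ and $J\le q+2n$. By
(C1) and (C2) we have $\ell_{e_0}\le\ell(\alpha)+\kappa+2\kappa e_0$. So there
is a constant $C\ge2C_\rho$, independent of $\alpha$ and $q$, with
$$\ell_{e_0}+25\kappa J\le\ell(\alpha)+C(q+1).$$
Let $\ell\ge\ell(\alpha)+C(q+1)$. Since $\ell_{e+1}\le\ell_e+2\kappa$ and
$\ell_e\to\infty$, there is $e\ge e_0$ with
$$\ell_e+25\kappa J\le\ell\le\ell_e+30\kappa J.$$
Then $\lambda(a_0)\le\ell\le\lambda(a_J)$ by \eqref{eq:upper} and
\eqref{eq:lower}. Let $i$ be the first index with $\lambda(a_i)\ge\ell$. By
\eqref{eq:step} we have $\lambda(a_i)\le\ell+C$. Lemma~\ref{lem:minimax},
applied to $a_i$, gives the required closed geodesic.
\end{proof}

\begin{remark}\label{rem:sharp}
(a) The index of a closed geodesic is at most a constant times its length, as
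one sees from the approximation by polygons. So there is $\varepsilon>0$ such
that $L(c)\ge\varepsilon(\ell(\alpha)+\ind(c)+1)$ for all $\alpha$ and all
closed geodesics $c$ in $\alpha$. The threshold in
Theorem~\ref{thm:prescribed} therefore has the right order.

(b) The manifold $\R P^n\#\R P^n$ is an isometric quotient of the round
cylinder $S^{n-1}\times\R$. Its contractible closed geodesics are the $m$-fold
great circles, of length $2\pi m$ and index $(2m-1)(n-2)$. Here a bound on the
index implies a bound on the length. So the last condition in $(*)$ cannot be
dropped from Theorem~\ref{thm:prescribed}.
\end{remark}

\section{The number of closed geodesics on connected sums}\label{sec:count}
We identify closed geodesics which differ by a shift of the parameter. Then at
most two prime closed geodesics are geometrically equivalent to a given one.

Let $\ell(\alpha)\le t/2$. Apply Theorem~\ref{thm:prescribed} to all
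$q\in8n\Z$ with $0\le q\le t/(4C)-1$ and all $\ell\in2C\Z$ with
$3t/4\le\ell\le t-C$. Any two of the resulting closed geodesics differ in
index or in length. This proves

\begin{proposition}\label{pro:square}
There are $\varepsilon,t_0>0$ such that for $t\ge t_0$ every class $\alpha$
with $\ell(\alpha)\le t/2$ contains at least $\varepsilon t^2$ different,
possibly iterated, closed geodesics of length $\le t$.
\end{proposition}

It remains to account for the iterates. We start with the {\bf Proof of
Theorem~\ref{thm:class}}:

\begin{proof}
We may assume that $N_\alpha(t)$ is finite for all $t$. Let $\mathcal P(t)$ be
the set of prime closed geodesics which have an iterate of length $\le t$ in
$\alpha$. It has at most $2N_\alpha(t)$ elements. A prime closed geodesic $c$
has at most $t/L(c)$ iterates of length $\le t$. So
Proposition~\ref{pro:square} gives, for all large $t$,
\begin{equation}\label{eq:sum}
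\sum_{c\in\mathcal P(t)}\frac1{L(c)}\ge\varepsilon t.
\end{equation}
Fix $s>0$. Only finitely many elements of $\bigcup_t\mathcal P(t)$ have length
$\le s$. Otherwise infinitely many would lie in one class $\beta$ with
$\beta^m=\alpha$ for some $m$, and $N_\alpha(ms)$ would be infinite. Hence
\eqref{eq:sum} implies $\varepsilon t\le O(1)+2N_\alpha(t)/s$ as $t\to\infty$.
Since $s$ is arbitrary, $N_\alpha(t)/t\to\infty$.

If two iterates $c^m$ and $c^{m'}$ lie in $\alpha$, then
$\alpha^{m'}=\alpha^m$. If the powers of $\alpha$ are pairwise distinct, this
forces $m=m'$. In this case $2N_\alpha(t)\ge\varepsilon t^2$ for large $t$.
\end{proof}

We conclude with the {\bf Proof of Theorem~\ref{thm:count}}:

\begin{proof}
We let $N(t)$ count only non-contractible closed geodesics, and we may assume
that it is finite for all $t$.

(a) Choose a non-trivial class $\alpha$. The first assertion follows from
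Theorem~\ref{thm:class}. If $N(t)=o(t^2)$, then summation over dyadic ranges of
lengths shows that the left side of \eqref{eq:sum} is $o(t)$. This is a
contradiction.

(b) Let $\beta$ be a class whose positive powers are pairwise distinct. As in
\cite{BH} we use prime exponents. Consider the prime numbers $p$ with
$t/4\le p\,\ell(\beta)\le t/2$. For large $t$ their number is at least a
positive multiple of $t/\log t$. Each class $\beta^p$ satisfies
$\ell(\beta^p)\le t/2$. By Proposition~\ref{pro:square} these classes contain
together at least $\varepsilon't^3/\log t$ different closed geodesics of length
$\le t$, for some $\varepsilon'>0$.

Suppose that two of them are iterates $c^m\in\beta^p$ and
$c^{m'}\in\beta^{p'}$ of the same prime closed geodesic, with $m\ne m'$. Then
$\beta^{pm'}=\beta^{p'm}$, so $pm'=p'm$. It follows that $p\ne p'$ and that $p$
divides $m$. Hence $L(c)\le t/p\le4\ell(\beta)$. There are only finitely many
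such $c$, and together they have $O(t)$ iterates of length $\le t$. Therefore
$2N(t)\ge\varepsilon't^3/\log t-O(t)$.

(c) For $b\ge2$ the primitive vectors have positive density in the lattice
$H_1(M;\Z)/\mathrm{Torsion}\cong\Z^b$. So for large $t$ at least
$\varepsilon't^b$ of them are represented by classes $\alpha$ with
$\ell(\alpha)\le t/2$. Every closed geodesic in such a class is prime, and
Proposition~\ref{pro:square} gives $2N(t)\ge\varepsilon\varepsilon't^{b+2}$.
\end{proof}

\begin{example}
(a) On $(S^1\times S^3)\#\mathbb CP^2$ the function $N(t)$ grows at least like
$t^3/\log t$, where \cite{BH,RT} give $t/\log t$. On $T^4\#\mathbb CP^2$ it
grows at least like $t^6$, where minimization gives $t^4$.

(b) By the elliptization theorem, every closed $3$-manifold which is neither
prime nor diffeomorphic to $\R P^3\#\R P^3$ satisfies $(*)$. On these manifolds
$N(t)$ grows exponentially by \cite{RT}, because the number of free homotopy
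classes does. Theorems~\ref{thm:prescribed} and~\ref{thm:class} add information
about each single class.
\end{example}

\section{A remark on the remaining questions}\label{sec:remark}
Let $M_2$ be simply-connected and $\pi_1(M_1)$ infinite. Two questions are not
answered here.

The first is whether the upper limit in Theorem~\ref{thm:count}(a) can be
replaced by a lower limit. Inequality \eqref{eq:sum} is an averaged form of
quadratic growth and holds for all large $t$. By Part (b), the question
concerns only groups in which every element has two different positive powers
that are conjugate. An infinite finitely presented torsion group, as announced
in \cite{OAI}, is of this kind.

The second is whether $N(t)$ grows exponentially for every metric, as it does
for bumpy metrics in the situation of \cite{PP}. The local homology of a
degenerate closed geodesic has no a priori bound, so the rank of the homology
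of the loop space does not bound $N(t)$ from below. Our argument separates
closed geodesics by their class, their index, and their length up to a bounded
error. These data take $O(t^2)$ values in each class, and by
Theorem~\ref{thm:prescribed} this order is attained.

\end{document}
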